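\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Rigorous bounds fixing three decimals of the bond percolation thresholds of the kagom\'e and $(3,12^2)$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the bond percolation thresholds of the kagom\'e and $(3,12^2)$ lattices satisfy $0.52400<p_c<0.52486$ and $0.74029<p_c<0.74055$, respectively. These intervals are roughly a quarter as wide as those obtained by the computer-assisted substitution method. They follow from an explicit error bound for the approximate critical curve of Wu and of Scullard and Ziff. The main step is an inequality between two kinds of pivotal configuration on a ring of twelve bonds. The proof can be checked by hand.
\end{abstract}

\maketitle

In bond percolation \cite{BH,Grimmett} the bonds of a lattice are opened independently with probability $p$. All open clusters are finite when $p$ is below a threshold $p_c$, and above it the system percolates, meaning that an infinite cluster exists. Locating $p_c$ is the oldest problem of the subject.

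In two dimensions the threshold is known exactly for lattices built from three-terminal cells in a self-dual arrangement \cite{Scullard,Ziff,CL,BR}. This class contains the square, triangular, honeycomb and martini lattices. It does not contain the $(3,12^2)$ lattice, obtained by replacing each site of the honeycomb with a triangle, or the kagom\'e lattice, obtained from it by contracting the links between the triangles.

For these two lattices there is a long history of predictions, going back to Wu \cite{Wu79} and Tsallis \cite{Tsallis}. Give the triangle bonds probability $r$ and the links probability $m$, so that $m=1$ is the kagom\'e case. A triangle joins a given pair of its corners with probability $x$ and all three with probability $y$, where
\begin{equation}
x=r+r^2-r^3,\qquad y=3r^2-2r^3 .
\end{equation}
Scullard and Ziff \cite{SZ} proposed the approximate critical curve $W=1$, with
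\begin{equation}
W=3m^2x^2-m^3y^2 . \label{W}
\end{equation}
This gives Wu's value $0.5244297$ for the kagom\'e lattice and $0.7404233$ for the $(3,12^2)$ lattice. A second approximation in \cite{SZ}, developed further in \cite{ZG}, gives $0.5244088$ and $0.7404212$. Extrapolation of critical polynomials has since produced very precise estimates, beginning $0.524404999$ and $0.740420798$ \cite{SJ}. None of these values has a proved error bound.

Much less is known rigorously. Using the substitution method, May and Wierman \cite{MW} obtained the intervals $(0.522197,0.526873)$ and $(0.739773,0.741125)$. Larger computations \cite{WYH,W16,W17} improved the first to
\begin{equation}
0.522551<p_c(\hbox{kagom\'e})<0.526490
\end{equation}
and reduced the width of the second to about $10^{-3}$. Riordan and Walters \cite{RW} used simulations to obtain the $99.9999\%$ confidence intervals $[0.52415,0.52465]$ and $[0.7402,0.7407]$.

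In this paper we prove that
\begin{eqnarray}
0.52400<&p_c(\hbox{kagom\'e})&<0.52486, \label{kag}\\
0.74029<&p_c(3,12^2)&<0.74055. \label{tt}
\end{eqnarray}
As in \cite{WYH}, we compare with a solved model of martini type. We change one cell at a time, in the manner of McDiarmid \cite{McD}, and trade one parameter against another by comparing pivotal probabilities, as in \cite{AG,CS}. The new ingredient is the ring inequality (\ref{ring}) below, which makes this trade accurate.

We begin by passing to site-bond percolation, following Ziff and Gu \cite{ZG}. The law of the connections made by a symmetric three-terminal cell is determined by $x$ and $y$. A triangle is therefore equivalent to a three-legged star whose legs are open with probability $y/x$ and whose center is open with probability $s=x^3/y^2$, provided $s\le1$. With $q=1-r$,
\begin{equation}
1-s=\frac{q^3(1-3q^2+q^3)}{(1-q)(1+2q)^2}. \label{s}
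\end{equation}
Our model thus becomes the honeycomb lattice with site probability $s$ and bond probability $b=my^2/x^2$. In these variables
\begin{equation}
W=s^2f(b),\qquad f(b)=b^2(3-b),
\end{equation}
and $W=1$ is the site-bond curve conjectured by Kondor \cite{Kondor}. Our main result is that, for $0.9768<s<1$,
\begin{eqnarray}
W<s^{1/17}&\ \Longrightarrow\ &\hbox{no percolation}, \label{low}\\
W>s^{-1/17}&\ \Longrightarrow\ &\hbox{percolation}. \label{up}
\end{eqnarray}

To prove this, call the two sublattices of the honeycomb $U$ and $D$. Sites of $U$ will always be open with probability $s$. From now on a \emph{star} is a site of $D$ together with its three bonds. Each star may have its own site probability $\sigma$ and its own bond probability $b$. An \emph{edge} is open if its bond and both its end sites are open. In the dual model, adjacent faces are joined when the edge between them is not open.

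The reference model has $\sigma=1$ and the same $b$ in every star \cite{Kondor,Wu06}. The sites of $U$ with their bonds then form independent cells on alternate faces of a triangular lattice. Let $P_3$ and $P_0$ be the probabilities that a cell joins all of its terminals and none of them. Bollob\'as and Riordan \cite{BR} proved that such a system, if $P_3+P_0>0$, percolates exactly when $P_3>P_0$. Here $P_3-P_0=sf(b)-1$, and the dual is a system of the same kind with $P_3$ and $P_0$ exchanged. So the reference model does not percolate if $sf(b)<1$, and its dual does not percolate if $sf(b)>1$.

Next we find how the percolation probability depends on a single star. The star joins a given pair of its terminals with probability $X$, and joins a given terminal to at least one other with probability $Z$, where
\begin{equation}
X=\sigma b^2,\qquad Z=\sigma b^2(2-b).
\end{equation}
The dual model can be described in the same way. Each closed site of $U$ joins the three faces around it. Independently, each star acts as a cell on the three faces around its center, with
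\begin{equation}
X^*=1-Z,\qquad Z^*=1-X .
\end{equation}

In either model, fix a vertex $o$ and let $\theta$ be the probability that its cluster is infinite. Remove the cell belonging to one star. Color the cluster of $o$ red and all infinite clusters blue, and say that there is a \emph{clash} if $o$ is blue. An \emph{$\alpha$-configuration} has no clash, and the removed cell has one red, one blue and one uncolored terminal. A \emph{$\beta$-configuration} has no clash, and the three terminals are all colored but not all alike. Let $\alpha$ and $\beta$ be the probabilities of these two events. Restoring the cell gives
\begin{equation}
\theta=P(\hbox{clash})+\alpha X+\beta Z, \label{theta}
\end{equation}
with $X^*,Z^*$ in place of $X,Z$ in the dual model. The three coefficients do not depend on the parameters of the removed star.

Call a star \emph{admissible} if
\begin{equation}
s\le\sigma\le1,\qquad 0.9986\le s\sigma f(b)\le1.0014 .
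\end{equation}
Since $f$ is increasing, $f(0.652)<0.9986$ and $f(0.672)>1.0014/0.9768^2$, an admissible star has
\begin{equation}
0.652<b<0.672,\quad sX>0.42529,\quad sZ<0.575 . \label{range}
\end{equation}
The last two bounds follow from $sX=s\sigma f(b)/(3-b)$ and $Z=(2-b)X$. We will show that if all stars are admissible, then in both the primal and the dual model
\begin{equation}
\alpha\le2.36\,\beta \label{key}
\end{equation}
for every star, apart from a fixed finite set of stars near $o$.

We first deduce (\ref{low}) and (\ref{up}) from (\ref{key}). Along a curve $s\sigma^{1/\lambda}f(b)=K$, with $K$ and $\lambda$ constant,
\begin{eqnarray}
\frac{b(3-b)}{X}\frac{dX}{db}&=&b-3(\lambda-1)(2-b),\\
\frac{b(3-b)}{X}\frac{dZ}{db}&=&-b-3(\lambda-1)(2-b)^2 .
\end{eqnarray}
In the primal model take $\lambda=17/16$. By (\ref{theta}), when one star moves along the curve, $d\theta/db$ is a positive multiple of
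\begin{equation}
\alpha(19b-6)-\beta(12+4b+3b^2).
\end{equation}
In the dual model take $\lambda=17/18$. The corresponding expression is
\begin{equation}
\alpha(10b-4-b^2)-\beta(5b+2).
\end{equation}
By (\ref{key}) these are at most $\beta(40.84b-3b^2-26.16)$ and $\beta(18.6b-2.36b^2-11.44)$. Both brackets increase with $b$ and are negative at $b=0.672$. So in each model $\theta$ does not decrease as $b$ falls and $\sigma$ rises along the curve, as long as the stars remain admissible.

Suppose now that the homogeneous model, with $\sigma=s$, percolates although $W<s^{1/17}$. Its stars lie on the curve with $\lambda=17/16$ and $K=Ws^{-1/17}<1$. By increasing $b$ we may take $K$ as close to $1$ as we like. Since $0.9768^{1/17}>0.99862$, the whole part $s\le\sigma\le1$ of the curve is then admissible. Move the stars one at a time to $\sigma=1$, omitting those near $o$. At every stage $\theta$ is at least its initial value $\theta_0>0$.

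Each finite region eventually stops changing, so in the limiting model $o$ is connected to any given distance with probability at least $\theta_0$. The limiting model therefore percolates. Changing finitely many stars does not affect the existence of an infinite cluster, so the reference model with $sf(b)=K<1$ percolates too. This contradiction proves (\ref{low}).

If $W>s^{-1/17}$, we apply the same argument to the dual model, with $\lambda=17/18$ and $K=Ws^{1/17}>1$, first decreasing $b$ to bring $K$ close to $1$. It shows that the dual does not percolate. We then use the sharpness theorem \cite{Menshikov,AB}: if a periodic independent model does not percolate, then after any strict decrease of all its probabilities the cluster radius has an exponential tail. If (\ref{up}) failed, we could decrease $s$ and $b$ slightly and obtain an exponential tail while keeping $s>0.9768$ and $W>s^{-1/17}$. Almost surely some large box would then be surrounded by no open circuit, so the dual would percolate. This proves (\ref{up}).

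It remains to prove (\ref{key}), for which we use a general inequality. Consider a locally finite plane graph with a bounded face whose boundary is a cycle of twelve edges, the \emph{ring}. Three terminals $t_1,t_2,t_3$ cut the ring into arcs of four edges. Let $A_k$ be the arc opposite $t_k$, including its ends $t_i$ and $t_j$. The edge states on $A_1$, on $A_2$, on $A_3$ and on the rest of the graph form four independent families, with arbitrary dependence inside each family. Define colors, $\alpha$ and $\beta$ as before. We make two assumptions.

(i) Each arc is entirely open with probability at least $R$, where $0<R<1$.

(ii) List the edges of any arc from either end as $e_1,\dots,e_4$, and let $\ell\in\{1,2,3\}$. Given any states of $e_{\ell+1},\dots,e_4$ with $e_{\ell+1}$ closed, the edges $e_1,\dots,e_\ell$ are all open with probability at least $1/(1+\Lambda_\ell)$. Here $0<\Lambda_1\le\Lambda_2\le\Lambda_3$.

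Put $\Lambda=\Lambda_2+\Lambda_3$ if all terminals have degree two and differ from $o$, and $\Lambda=2\Lambda_3$ otherwise. Let $E_k$ be the event that there is no clash, $t_k$ is colored, its color does not occur on $A_k$, and at least one of $t_i,t_j$ is colored. We claim that
\begin{equation}
\beta\ge c\,\alpha,\qquad \sum_kP(E_k)\ge(1+c)\,\alpha, \label{ring}
\end{equation}
where
\begin{equation}
c=\frac{R+\min(R,1/\Lambda)}{1-R}.
\end{equation}

To see this, note first that without a clash no four vertices of the ring can alternate in color. A red path between the two red vertices, closed up by a chord across the face, would enclose one of the blue vertices and cut it off from infinity.

Now split $E_k$ into three parts. In the first, $A_k$ is entirely open. In the second, called $B_k$, both $t_i$ and $t_j$ are colored but $A_k$ is not entirely open. These two parts consist of $\beta$-configurations in which $t_k$ has the odd color. If $\beta_k$ is their total probability, then $\sum_k\beta_k\le\beta$. The third part consists of $\alpha$-configurations, and we call its probability $\alpha_k$.

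Opening all of $A_k$ preserves $E_k$, because it does not change the set of vertices with the color of $t_k$. Conditioning on the edges off $A_k$ and using (i), we find that the first part has probability at least $R\,P(E_k)=R(\alpha_k+\beta_k)$. Hence
\begin{equation}
(1-R)\beta_k\ge R\alpha_k+P(B_k). \label{step1}
\end{equation}

Take an $\alpha$-configuration with $t_j$ uncolored. It is not in $E_j$. It is in $E_k$ unless the color of $t_k$ occurs in the interior of $A_k$, and it is in $E_i$ unless the color of $t_i$ occurs in the interior of $A_i$. Both exceptions together would give four alternating vertices. Therefore
\begin{equation}
\sum_k\alpha_k=2\alpha-\delta,\qquad 0\le\delta\le\alpha, \label{step2}
\end{equation}
where $\delta$ is the probability of the $\alpha$-configurations that lie in only one of $E_1,E_2,E_3$.

The terms $P(B_k)$ compensate for $\delta$. Let $I_{kj}$ be the set of $\alpha$-configurations in $E_k\setminus E_i$ with $t_j$ uncolored, so that $\delta=\sum_{k\ne j}P(I_{kj})$. List the vertices of $A_i$ as $a_0=t_j,a_1,\dots,a_4=t_k$, with edges $e_n=a_{n-1}a_n$. On $E_k$, define $\ell_j$ by letting $a_{\ell_j+1}$ be the first of these vertices with the color of $t_k$.

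Consider a configuration in $I_{kj}$ with $\ell_j=\ell$. The edge $e_{\ell+1}$ is closed. The color of $t_i$ occurs at some $a_n$, and $n\le\ell$, since otherwise $t_i,a_{\ell+1},a_n,t_k$ would alternate. So $1\le\ell\le3$, and $e_1,\dots,e_\ell$ are not all open. Opening them gives $t_j$ the color of $t_i$. It changes neither the set of vertices with the color of $t_k$ nor the edges of $A_k$, which were not all open. The result thus lies in $B_k$ and still has $\ell_j=\ell$. Conditioning on all edges except $e_1,\dots,e_\ell$ and using (ii), we get
\begin{equation}
P(I_{kj},\,\ell_j=\ell)\le\Lambda_\ell\,P(B_k,\,\ell_j=\ell).
\end{equation}

We sum this over $\ell$, over the two choices of $j$, and over $k$. With $\Lambda_0=0$, each configuration in $B_k$ receives the weight $\Lambda_{\ell_i}+\Lambda_{\ell_j}\le2\Lambda_3$. If $t_k$ has degree two and is not $o$, then one of its neighbors shares its color, so $\ell_i$ and $\ell_j$ are not both $3$. In either case
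\begin{equation}
\delta\le\Lambda\sum_kP(B_k). \label{step3}
\end{equation}
Combining (\ref{step1}), (\ref{step2}) and (\ref{step3}) gives
\begin{equation}
(1-R)\sum_k\beta_k\ge R\alpha+R(\alpha-\delta)+\delta/\Lambda,
\end{equation}
so $\sum_k\beta_k\ge c\,\alpha$. Since also $\sum_k\alpha_k\ge\alpha$, both parts of (\ref{ring}) follow.

Our first application is to the primal model. Remove the star centered at $v$, whose neighbors $u_1,u_2,u_3$ are the terminals. The three hexagons at $v$ merge into a face with twelve edges, and we assume that $o$ is neither $v$ nor on this ring. Each arc passes through a site of $D$, a site of $U$ and another site of $D$.

For the moment, condition on $u_1,u_2,u_3$ being open, and write $\alpha_0,\beta_0$ for the conditional probabilities. On each edge leaving the ring, ignore the state of the end site that lies on the ring. A closed ring site then becomes at most a dead end, so the colors of the terminals are unaffected. The arcs are now independent of each other and of the rest of the lattice.

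An arc through stars with parameters $(\sigma,b)$ and $(\sigma',b')$ is open with probability $sXX'$. By (\ref{range}), assumption (i) holds with $R=0.1808/s$. The first two edges are open with probability $sX>0.425$, and the first three with probability $sX\sigma'b'>0.27$.

For (ii), condition further on the site $a_{\ell+1}$ and on the sites and bonds of the arc beyond it. If $a_{\ell+1}$ is closed, the probability that $e_1,\dots,e_\ell$ are open is unchanged. If it is open, that probability is multiplied by
\begin{equation}
\frac{1-\tilde b}{1-\tilde s\tilde b}\ge\frac{0.328}{1-0.9768\times0.672}>0.95,
\end{equation}
where $\tilde s$ is the site probability of $a_\ell$ and $\tilde b$ is the bond probability of $e_{\ell+1}$. We may therefore take $\Lambda_1=\Lambda_2=3/2$ and $\Lambda_3=3$. The terminals have degree two, so $1/\Lambda=2/9>R$, and (\ref{ring}) gives
\begin{equation}
\alpha_0\le\frac{1-R}{2R}\,\beta_0 . \label{a0}
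\end{equation}

Removing the conditioning, we have
\begin{equation}
\beta=s^3\beta_0,\qquad \alpha=s^3\alpha_0+s^2(1-s)\sum_i\gamma_i ,
\end{equation}
where $\gamma_i$ is the probability of an $\alpha$-configuration given that $u_i$ is the only closed terminal. That event does not depend on the two ring bonds at $u_i$. Starting from such a configuration, open the site $u_i$. If none of its bonds to colored neighbors is open, we obtain an $\alpha$-configuration with $u_i$ uncolored. If exactly one is open, we obtain a $\beta$-configuration with $u_i$ in the like-colored pair.

The conditional probabilities $\pi_0,\pi_1$ of these two outcomes satisfy $\pi_0+2.05\,\pi_1\ge1$. With at most one colored neighbor this holds because $\pi_0+\pi_1=1$. With two, it holds because $\pi_0\ge0.328^2$ and $\pi_1\ge2\times0.672\times0.328$. In the sum over $i$, each $\alpha$-configuration is obtained at most once and each $\beta$-configuration at most twice. Thus $\sum_i\gamma_i\le\alpha_0+4.1\,\beta_0$. With (\ref{a0}) this yields
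\begin{eqnarray}
\alpha&\le&\left[\frac{1-R}{2sR}+4.1\,\frac{1-s}{s}\right]\beta\nonumber\\
&\le&\left[\frac{3.6}{s}-1.334\right]\beta\le2.36\,\beta ,
\end{eqnarray}
which is (\ref{key}) for the primal model.

Our second application is to the dual model. Its vertices form a triangular lattice, with one triangle around each honeycomb site, and we draw the connections made by each star or closed site inside the corresponding triangle. The terminals $t_1,t_2,t_3$ are the three faces at $v$. Label them so that the faces at $u_k$ are $t_i$, $t_j$ and a third face $g_k$. The two other stars adjacent to $u_k$ give one cell containing $t_i,g_k$ and one containing $g_k,t_j$. These six cells encircle $v$, and each has a third terminal pointing outward.

Such a cell joins all three of its terminals with probability $Y^*=X^*-X(1-b)$. Replace it by three edges running from its terminals to a new central vertex. The outward edge is open with probability $Y^*/X^*$, independently of the other two. Each of those two is open with probability $\xi=X^{*2}/Y^*$, and both are open with probability $X^*$. Every pair of terminals is then joined with probability $X^*$, and all three with probability $Y^*$, so the law of the connections is unchanged.

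This joint law exists if $\xi\ge X^*$ and $1-2\xi+X^*\ge0$. The first condition is clear. The second reduces to $X^*\ge1-b$, which holds because (\ref{range}) gives
\begin{equation}
X^*>1-0.575/s>0.411 . \label{xstar}
\end{equation}

Condition again on $u_1,u_2,u_3$ being open, so that their triangles contain no dual connections. The twelve new edges that do not point outward now bound a face. The arc $A_k$ runs from $t_i$ through $g_k$ to $t_j$ and consists of two independent pairs of edges. Assumption (i) holds with $R=(1-0.575/s)^2>1/6$.

For (ii), let $\phi=(\xi-X^*)/(1-\xi)$ be the probability that one edge of a pair is open given that the other is closed. Then
\begin{eqnarray}
\frac1\phi&=&\frac{2-b}{1-b}-\frac1{X^*}\nonumber\\
&\le&\frac{2-b}{1-b}-\frac{1}{1-0.9768\,b^2(2-b)} .
\end{eqnarray}
For $0.652\le b\le0.672$, the first fraction in the last line has derivative at least $0.348^{-2}>8$, and the second has derivative at most $(4/3)/0.414^2<8$. The difference is therefore largest at $b=0.672$, where it is less than $1.64$.

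The conditional probabilities in (ii) are $\phi$, $X^*$ and $X^*\phi'$ for $\ell=1,2,3$, where the prime refers to the second pair. All three exceed $0.411/1.64>1/4$. So we may take every $\Lambda_\ell=3$ and $\Lambda=6$, which gives $1+c=7/[6(1-R)]$.

To remove the conditioning, note that closing $u_k$ joins the vertices $t_i,g_k,t_j$ of $A_k$. This rules out an $\alpha$-configuration, so $\alpha=s^3\alpha_0$. It also turns any configuration in $E_k$ into a $\beta$-configuration. By the two parts of (\ref{ring}),
\begin{equation}
\beta\ge s^3c\,\alpha_0+s^2(1-s)(1+c)\,\alpha_0 .
\end{equation}
Since $s(1-R)=1.15-0.575^2/s\le0.819375$, it follows that
\begin{equation}
\alpha+\beta\ge\frac{7\alpha}{6s(1-R)}\ge1.4238\,\alpha .
\end{equation}
As $2.36\times0.4238>1$, this is (\ref{key}) for the dual model. The proof of (\ref{low}) and (\ref{up}) is complete.

We now specialize to the two lattices. For the kagom\'e lattice we put $r=p$ and $m=1$, and for the $(3,12^2)$ lattice $r=m=p$. Table~\ref{tab} evaluates (\ref{W}) and (\ref{s}) at four points. In every row $0.9768<s<1$ and $|\ln W|>|\ln s|/17$. So (\ref{low}) applies where $\ln W<0$, and (\ref{up}) applies where $\ln W>0$. These conditions also hold in a neighborhood of each point, which gives the strict inequalities (\ref{kag}) and (\ref{tt}).

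\begin{table}
\caption{The values needed for (\ref{kag}) and (\ref{tt}).}\label{tab}
\begin{tabular}{lcccc}
\hline\hline
lattice & $p$ & $1-s$ & $\ln W$ & $|\ln s|/17$\\
\hline
kagom\'e & $0.52400$ & $0.023126$ & $-0.0013782$ & $0.0013763$\\
kagom\'e & $0.52486$ & $0.023104$ & $+0.0013782$ & $0.0013750$\\
$(3,12^2)$ & $0.74029$ & $0.008355$ & $-0.0005293$ & $0.0004935$\\
$(3,12^2)$ & $0.74055$ & $0.008337$ & $+0.0005027$ & $0.0004924$\\
\hline\hline
\end{tabular}
\end{table}

The result also covers the inhomogeneous $(3,12^2)$ lattice. For $0<q\le0.476$, the derivative of $\ln(1-s)$ with respect to $\ln q$ is
\begin{equation}
3-\frac{3q^2(2-q)}{1-3q^2+q^3}-\frac{3q(1-2q)}{(1-q)(1+2q)}>3-\frac52-\frac38>0 .
\end{equation}
Hence $0.9768<s<1$ whenever $0.524\le r<1$. For smaller $r$ there is no percolation at any $m$, by (\ref{kag}), and $r=1$ is the solved honeycomb case. The entire critical curve in the $(r,m)$ plane therefore satisfies
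\begin{equation}
\left|\ln\left(3m^2x^2-m^3y^2\right)\right|\le\frac1{17}\ln\frac{y^2}{x^3}. \label{curve}
\end{equation}
The triangle entered only through $x$ and $y$, so the same bound holds when it is replaced by any symmetric three-terminal cell with $0.9768<x^3/y^2<1$.

To summarize, (\ref{curve}) is a rigorous error bound for the approximation of Wu and of Scullard and Ziff. It proves that the kagom\'e and $(3,12^2)$ bond thresholds begin $0.524$ and $0.740$, and the $(3,12^2)$ interval lies strictly inside the confidence interval of \cite{RW}. The bounds do not separate the thresholds from the predictions of \cite{Wu79,SZ}, whose errors are numerically at most $3\times10^{-5}$. The exponent $1/17$ is set by the constant in (\ref{key}), and it would tend to zero if that constant could be brought down to $1$. Extending the ring inequality to larger neighborhoods is thus a natural route to narrower intervals.

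\begin{thebibliography}{99}
\bibitem{BH} S. R. Broadbent and J. M. Hammersley, Proc. Cambridge Philos. Soc. {\bf 53}, 629 (1957).
\bibitem{Grimmett} G. Grimmett, {\it Percolation}, 2nd ed. (Springer, Berlin, 1999).
\bibitem{Scullard} C. R. Scullard, Phys. Rev. E {\bf 73}, 016107 (2006).
\bibitem{Ziff} R. M. Ziff, Phys. Rev. E {\bf 73}, 016134 (2006).
\bibitem{CL} L. Chayes and H. K. Lei, J. Stat. Phys. {\bf 122}, 647 (2006).
\bibitem{BR} B. Bollob\'as and O. Riordan, {\it Percolation on self-dual polygon configurations}, arXiv:1001.4674 (2010), Theorem 2.1 and Example 1.2.
\bibitem{Wu79} F. Y. Wu, J. Phys. C {\bf 12}, L645 (1979).
\bibitem{Tsallis} C. Tsallis, J. Phys. C {\bf 15}, L757 (1982).
\bibitem{SZ} C. R. Scullard and R. M. Ziff, Phys. Rev. E {\bf 73}, 045102(R) (2006).
\bibitem{ZG} R. M. Ziff and H. Gu, Phys. Rev. E {\bf 79}, 020102(R) (2009).
\bibitem{SJ} C. R. Scullard and J. L. Jacobsen, Phys. Rev. Research {\bf 2}, 012050(R) (2020).
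\bibitem{MW} W. D. May and J. C. Wierman, Combin. Probab. Comput. {\bf 16}, 285 (2007).
\bibitem{WYH} J. C. Wierman, G. Yu, and T. Huang, Electron. J. Combin. {\bf 22}(2), P2.52 (2015).
\bibitem{W16} J. C. Wierman, J. Phys. A {\bf 49}, 475002 (2016).
\bibitem{W17} J. C. Wierman, J. Phys. A {\bf 50}, 295001 (2017).
\bibitem{RW} O. Riordan and M. Walters, Phys. Rev. E {\bf 76}, 011110 (2007).
\bibitem{McD} C. McDiarmid, Adv. Appl. Probab. {\bf 13}, 40 (1981).
\bibitem{AG} M. Aizenman and G. Grimmett, J. Stat. Phys. {\bf 63}, 817 (1991).
\bibitem{CS} L. Chayes and R. H. Schonmann, Ann. Appl. Probab. {\bf 10}, 1182 (2000).
\bibitem{Kondor} I. Kondor, J. Phys. C {\bf 13}, L531 (1980).
\bibitem{Wu06} F. Y. Wu, Phys. Rev. Lett. {\bf 96}, 090602 (2006).
\bibitem{Menshikov} M. V. Menshikov, Soviet Math. Dokl. {\bf 33}, 856 (1986).
\bibitem{AB} M. Aizenman and D. J. Barsky, Commun. Math. Phys. {\bf 108}, 489 (1987).
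\end{thebibliography}

\end{document}
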